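\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Finite matter loops and a ghost-free dressed graviton\\[2mm]
in gravity coupled with nonlocal matter fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We consider Einstein gravity, or a ghost-free nonlocal gravity, coupled with free nonlocal fields of spin at most one, among them two scalars with curvature couplings $0$ and $1/2$. We prove that the matter form factors can be chosen so that the matter propagators have no extra poles, all matter loops converge absolutely, no vacuum energy or Newton constant is induced, and the graviton propagator dressed by these loops has no pole on the physical sheet except the massless one. With local matter, every nonconstant ghost-free gravitational form factor gives infinitely many poles. For Einstein gravity we find the least growth of the matter form factors that avoids such poles. Graviton loops are not included.
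\end{abstract}

\section{Introduction}

Loops of ordinary matter fields generate curvature squared divergences which the Einstein action cannot absorb~\cite{tHV}. Adding these terms to the action gives a renormalizable theory with a spin two ghost~\cite{Stelle}. At tree level the ghost is avoided if the graviton kinetic term is instead multiplied by an entire function without zeros~\cite{NLG}. The divergences of such theories can be cancelled by tuning further couplings, also in the presence of matter~\cite{finite,KMR}.

Hirayama~\cite{Hirayama} put the nonlocality in the matter sector. By power counting of graphs with at most two gravitons, he found that a scalar whose kinetic function $f(p^2)$ tends fast enough to a nonzero constant gives no divergence other than the vacuum energy; see also~\cite{Ho}. His example, $f=M^2\tanh(p^2/M^2)+m^2$, is periodic in the imaginary direction, and for $m<M$ its propagator has infinitely many complex poles. These two defects are easy to repair. The function $f=\exp[-E_1((p^2+m^2)/M^2)]$, with $E_1$ the exponential integral, is entire, has one zero and tends to $1$. Its loop is the proper time regularized determinant, which is a convergent spectral action~\cite{spectral}. We claim no novelty for this remark.

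The harder problem is that the loop puts ghosts into the graviton propagator. For $N$ local fields this is the old instability of the $1/N$ expansion~\cite{largeN}. Shapiro~\cite{Shapiro} argued that in exponential nonlocal gravity, matter loops produce infinitely many complex poles even if all divergences cancel, and the same happens in a nonlocal scalar model~\cite{BLM}. One may reply that these poles lie outside the perturbative regime (see~\cite{KCS} and references there), but at large $N$ the dressed propagator is the leading term at every momentum. Ghost-free dressed propagators have been proposed as models~\cite{Platania} and found in truncated renormalization group flows~\cite{FLPR}. We know of no earlier four dimensional action with ghost-free bare propagators whose matter loop is shown to be finite and to leave the graviton ghost-free.

In this paper we prove that such actions exist. The gravitational action can be prescribed, and may be the Einstein, exponential or Kuz'min--Tomboulis one. We first construct a ghost-free propagator with the cut required by unitarity, using the $N/D$ representation~\cite{ND} and a fixed point argument. We then find matter form factors whose loop gives exactly this propagator (Theorem~\ref{main}). We also prove Shapiro's conclusion for every nonconstant entire gravitational form factor without zeros, when the matter is local. Finally we show that in Einstein gravity simple matter form factors, including the one just mentioned, always fail, and we determine how fast a successful one must grow (Theorem~\ref{nogo}).

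Section 2 treats scalar fields. Section 3 adds fermions and gauge fields, and section 4 is the conclusion.

\section{Nonlocal scalar fields coupled with gravity}

We use Euclidean signature, write $\Box=-\nabla^2$ and $z=p^2$, and set the scale of nonlocality to one. An entire function is called real if it is real on the real axis. The action is
\begin{align}
I={}&\frac1{16\pi G}\int\!\sqrt g\,\Big[-R+\frac12C_{ijkl}\frac{B_2(\Box)-1}{\Box}C^{ijkl}-\frac16R\frac{B_0(\Box)-1}{\Box}R\Big]\nonumber\\
&+\frac12\sum_a\int\!\sqrt g\,\phi_af_a(D_a)\phi_a,\qquad D_a=\Box+\xi_aR. \label{action}
\end{align}
Here $B_J=e^{b_J}$ for $J=2,0$, where $b_J$ is real entire, $b_J(0)=0$, and $b_J$ and each of its derivatives are polynomially bounded on the positive axis. Einstein gravity is $b_J=0$. The exponential and asymptotically polynomial form factors of~\cite{NLG} are also of this type.

We call the matter \emph{ghost-free} if
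\begin{equation}
f_a(u)=(u+m_a^2)e^{H_a(u)},\qquad H_a\ \text{real entire},\quad m_a\ge0. \label{gf}
\end{equation}
Put $F_a=\ln f_a$, and let $\vartheta$ be the Euler operator, $\vartheta F(u)=uF'(u)$. We call the matter \emph{finite} if, for some $\epsilon>0$ and all $j\ge0$,
\begin{equation}
\vartheta^jF_a(u)=O(u^{-2-\epsilon}),\qquad u\to+\infty. \label{fin}
\end{equation}

\subsection{Matter loops and the graviton self energy}

With the covariant measure normalized so that $f=1$ contributes nothing, the matter integral gives exactly $\Gamma=\frac12\sum_a\Tr F_a(D_a)$. On a closed four manifold the eigenvalues of $D_a$ grow like $n^{1/2}$, so \eqref{fin} makes this sum absolutely convergent. Finitely many low modes may need the same separate treatment as in the local theory.

Around flat space, let $D$ act on half densities. A graph with $j$ vertices is the integral over $d^4l$ of a polynomial of degree at most $2j$ in $l$, times the divided difference of $F'$ at the $j$ squared internal momenta~\cite{vS}. The divided difference is $O(|l|^{-4-2\epsilon-2j})$. Hence graphs with any number of external gravitons converge absolutely in the ultraviolet.

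For the self energy we use the heat trace of $D=\Box+U$ on a bundle with curvature $\Omega_{ij}$, to second order in the curvatures~\cite{BV}:
\begin{align}
\Tr e^{-tD}=\frac1{(4\pi t)^2}\int\!\sqrt g\,\mathrm{tr}\Big\{&1+t\Big(\frac R6-U\Big)
+t^2\Big[R_{ij}\frac{\tau_5}{60}R^{ij}+R\Big(\frac{\tau_1}{32}-\frac{\tau_3}{48}-\frac{\tau_5}{480}\Big)R\nonumber\\
&+R\Big(\frac{\tau_3}{12}-\frac{\tau_1}4\Big)U+U\frac{\tau_1}2U+\Omega_{ij}\frac{\tau_3}{12}\Omega^{ij}\Big]\Big\}. \label{heat}
\end{align}
Here $\tau_k(x)=\int_0^1e^{-x(1-v^2)/4}\,d(v^k)$ is evaluated at $x=t\Box$. We have rewritten the form factors of~\cite{BV} by means of $\tau_k=1-x\tau_{k+2}/(2k+4)$. At this order, with any form factor inserted, $R_{ij}^2$ may be replaced by $\frac12C^2+\frac13R^2$ and $R_{ijkl}^2$ by $2C^2+\frac13R^2$.

For an odd polynomial $p(v)$ define
\begin{equation}
T[p]F(z)=\int_0^1p'(v)F\Big(\frac{1-v^2}4z\Big)dv,\qquad T_k=T[v^k],\qquad Q_n[F]=\int_0^\infty u^{n-1}F\,du.
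\end{equation}
Then for a scalar
\begin{gather}
\Tr F(D)=\frac1{16\pi^2}\int\!\sqrt g\,\Big\{Q_2+\big(\tfrac16-\xi\big)Q_1R+\frac{C\,T[p_2]F(\Box)\,C}{120}+\frac{R\,T[p_0]F(\Box)\,R}{72}\Big\},\label{trF}\\
p_2=v^5,\qquad p_0=\tfrac14v(v^2+12\xi-3)^2. \label{pscalar}
\end{gather}
For $F=e^{-tu}$ this is \eqref{heat}. Integration over $t$ gives it for $-E_1(u+m^2)=-\int_1^\infty e^{-t(u+m^2)}dt/t$. Any $F$ obeying \eqref{gf} and \eqref{fin} differs from this function by one that vanishes at infinity and has finite norm $\int_0^\infty(1+u)^3|F''|du$. Exponentials span a dense set in this norm, by uniqueness of the Laplace transform. Both sides of \eqref{trF} are continuous in it, since the tadpole is an integral of $F'(l^2)$ against a quadratic polynomial in $l$, and the bubble is an integral of $F''(l^2+x(1-x)z)$ against a quartic one. So \eqref{trF} holds for all such $F$.

When the total vacuum energy vanishes, the dressed propagator between conserved sources is proportional to $P^{(2)}/(zK_2)-P^{(0)}/(2zK_0)$, where $P^{(J)}$ are the spin projectors. Comparing \eqref{trF} with \eqref{action} gives
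\begin{equation}
K_J=B_J+\kappa+\sigma_Jz\Phi_J,\qquad \Phi_J=c_J\sum_aT[p_{J,a}]F_a, \label{K}
\end{equation}
with $\sigma_2=1$, $\sigma_0=-1$, $c_2=G/120\pi$, $c_0=G/24\pi$ and $\kappa=-\frac G{2\pi}\sum_a(\frac16-\xi_a)Q_1[F_a]$.

The singularities of $\Phi_J$ do not depend on $H_a$, because $T[p]H_a$ is entire. In $T[p]\ln(u+m^2)$ substitute $s=4m^2/(1-v^2)$ and integrate by parts; for $m=0$ it is simply $p(1)\ln z$ plus a constant. We find that for every $r>0$
\begin{equation}
\Phi_J(z)+\int_0^r\frac{\omega_J(s)\,ds}{s+z}\quad\text{is analytic in }|z|<r, \label{cut}
\end{equation}
where
\begin{equation}
\omega_J(s)=c_J\sum_{a:\ 4m_a^2<s}p_{J,a}\big(\sqrt{1-4m_a^2/s}\,\big).
\end{equation}
This is the two particle cut of the local theory. The function $\omega_J$ is bounded and nonnegative. Let $s_J$ be the lowest point of its support. If $s_J>0$, then $\omega_J=O(\sqrt{s-s_J})$ near $s_J$. The \emph{physical sheet} is $\mathbb C\setminus(-\infty,-s_J]$, and the extra poles of the graviton are the zeros of $K_J$ on it.

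\subsection{A dressed propagator without ghosts}\label{sec:dress}

We fix $J$ and drop this index, writing $s_*$ for $s_J$. We look for $K$ in the $N/D$ form
\begin{equation}
K=Be^LW,\qquad W(z)=1-\sigma z\int\frac{d\mu(s)}{s+z},\qquad d\mu=\omega(s)e^{-b(-s)-L(-s)}ds, \label{ND}
\end{equation}
with $L$ real entire and $L(0)=0$. With $A=Be^L$, the function $[A(z)/A(-s)-1]/(s+z)$ is entire in $z$, and $A(0)=B(0)=1$. Hence $\sigma(K-B)/z$ has the property \eqref{cut} whenever $\mu$ is finite.

Two further conditions are needed. To avoid zeros, $L$ must be large on the negative axis. To make the loop finite, $L$ must cancel $\ln W$ on the positive axis. Since $W$ depends on $L$, this is a fixed point problem.

Below, ``rapidly decreasing'' means that a function and all its derivatives decay faster than any power as $z\to+\infty$. Let $Y=\exp[-z(1+b^2)]$. Both $Y$ and $BY$ are rapidly decreasing, and $Y(-s)\ge1$ for $s\ge0$. The kernel
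\begin{equation}
y(z,s)=\frac z{s+z}\Big(1-\frac{Y(z)}{Y(-s)}\Big),\qquad y(z,\infty)=0,
\end{equation}
is entire in $z$ and continuous in $s\in[0,\infty]$. Treating $|s+z|\ge1$ and $|s+z|\le1$ separately gives
\begin{equation}
|y(z,s)|\le|z|\,\eta(z),\qquad \eta(z)=1+|Y(z)|+\max_{|z'-z|\le1}|Y'(z')|. \label{ybound}
\end{equation}
Any continuous function on $[1,\infty)$ is bounded above by an entire function $\mathcal P$ with nonnegative Taylor coefficients. We can therefore choose $\mathcal P$ so that $\Theta(z)=-zY(z)\mathcal P(e^{-z})$ satisfies
\begin{equation}
\Theta(-s)\ge s+s\,\eta(-s)+|b(-s)|,\qquad s\ge0. \label{Theta}
\end{equation}
All derivatives of $\Theta/Y$ are polynomially bounded on the positive axis. Next fix $\lambda\ge1$ so large that
\begin{equation}
\int\omega e^{-\lambda s}ds\le\frac12,\qquad\text{and}\qquad s_*\int\frac{\omega e^{-\lambda s}}{s-s_*}ds\le\frac12\quad\text{if }s_*>0. \label{small}
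\end{equation}

Let $\mathcal M$ be the set of positive measures on $[0,\infty]$ of mass at most one. It is convex, compact and metrizable in the weak topology. For $\nu\in\mathcal M$ put
\begin{equation}
L_\nu(z)=\lambda\Theta(z)+\sigma\int y(z,s)\,d\nu(s), \label{L}
\end{equation}
and define $\mu_\nu$ and $W_\nu$ by \eqref{ND}. By \eqref{ybound} and \eqref{Theta}, $b(-s)+L_\nu(-s)\ge\lambda s$, so $d\mu_\nu\le\omega e^{-\lambda s}ds$. Then \eqref{small} gives $|W_\nu-1|\le\frac12$ for real $z>-s_*$. Off the real axis,
\begin{equation}
\im W_\nu=-\sigma\,\im z\int\frac{s\,d\mu_\nu}{|s+z|^2}\ne0.
\end{equation}
Thus $W_\nu$ has no zero on the physical sheet.

We now use two standard facts~\cite{SSV}. A function analytic off $(-\infty,0]$, nonnegative on $(0,\infty)$ and mapping the upper half plane into itself has the form $\alpha+\beta z+\int_{(0,\infty)}\frac{z}{s+z}d\nu(s)$ with $\alpha,\beta,\nu\ge0$. These complete Bernstein functions, if nonzero, are exactly the reciprocals of the nonzero Stieltjes functions $\gamma+\int_{[0,\infty)}\frac{d\rho(s)}{s+z}$ with $\gamma,\rho\ge0$.

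The function $-\sigma\ln W_\nu$ is complete Bernstein. It vanishes at $0$ and is at most $\ln2$ on the positive axis. Therefore
\begin{equation}
-\sigma\ln W_\nu(z)=\int\frac{z}{s+z}\,d\nu'(s)
\end{equation}
for a unique measure $\nu'$ on $(0,\infty)$ of mass at most $\ln2$. In particular $\nu'\in\mathcal M$.

The map $\nu\mapsto\nu'$ is continuous. Indeed, if $\nu_n\to\nu$, then $L_{\nu_n}\to L_\nu$ pointwise. Dominated convergence gives $W_{\nu_n}(z)\to W_\nu(z)$ for $0<z\le\infty$. The functions $1$ and $z/(s+z)$, $z>0$, span a dense subspace of $C[0,\infty]$, so $\nu_n'\to\nu'$. By the Schauder--Tychonoff theorem, a continuous self map of a compact convex set in a locally convex space has a fixed point. At a fixed point $\nu'=\nu$,
\begin{equation}
\Xi:=L+\ln W=\lambda\Theta(z)-\sigma zY(z)\int\frac{d\nu(s)}{Y(-s)(s+z)}.
\end{equation}
This is $Y$ times a function whose derivatives are all polynomially bounded for $z\ge1$. Hence $\Xi$ and $B\Xi$ are rapidly decreasing, and so is $K-B=B(e^\Xi-1)$.

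Finally, let $S=\int d\mu/(s+z)$. Then $1/S$ is complete Bernstein, with $\beta\ge2$ by \eqref{small}, so $1/S-\sigma z$ is complete Bernstein too. Its reciprocal is $S/W=\sigma/(zW)-\sigma/z$, which is thus a Stieltjes function vanishing at infinity. Restoring the index, we obtain
\begin{equation}
\frac{\sigma_J}{zK_J(z)}=e^{-b_J(z)-L_J(z)}\Big[\frac{\sigma_J}z+\int_{s_J}^\infty\frac{d\rho_J(s)}{s+z}\Big],\qquad\rho_J\ge0. \label{KL}
\end{equation}
There is no atom at $s=0$, because $zS\to0$ as $z\to0$. The massless pole is that of Einstein gravity, and the continuum is positive in both channels. Spectral representations with an entire prefactor are discussed in~\cite{BCMN}.

\subsection{Reconstruction of the matter form factors}

It remains to produce the functions $K_J$ just constructed from a matter loop. Let $\mathcal E$ be the space of real entire $\Phi$ with $\vartheta^j\Phi=O(z^{-3})$ on the positive axis for all $j$. The operators $T_k$ commute with $\vartheta$, and
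\begin{equation}
T_kz^n=\frac{n!\,\Gamma(k/2+1)}{\Gamma(n+k/2+1)}\Big(\frac z4\Big)^n,\qquad
T_1=\Big(1+\frac{2\vartheta}3\Big)\Big(1+\frac{2\vartheta}5\Big)T_5. \label{mono}
\end{equation}
For odd $k$ the inverse on entire functions is an Abel transform, as one checks on monomials:
\begin{equation}
T_k^{-1}\Phi(u)=\frac{(\vartheta+1)(\vartheta+2)\cdots(\vartheta+\frac{k+1}2)}{\sqrt\pi\,\Gamma(k/2+1)}\int_0^1\frac{x^{k/2}}{\sqrt{1-x}}\,\Phi(4xu)\,dx.
\end{equation}
For $k=3,5$ we have $\int_0^1x^{k/2}(1-x)^{-1/2}(1+xu)^{-3}dx=O(u^{-5/2})$. So for $\Phi\in\mathcal E$ the function $F=T_k^{-1}\Phi$ is real entire and obeys \eqref{fin} with $\epsilon=1/2$.

We also need the behaviour at large $z$,
\begin{equation}
T_kF(z)=\frac{2k}z\int_0^{z/4}\Big(1-\frac{4u}z\Big)^{k/2-1}F\,du=\frac{2kQ_1}z-\frac{4k(k-2)Q_2}{z^2}+o(z^{-2}). \label{asym}
\end{equation}
For $k=3,5$ this holds by dominated convergence whenever $(1+u)F$ is integrable. It follows that
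\begin{equation}
Q_1[T_k^{-1}\Phi]=Q_2[T_k^{-1}\Phi]=0\qquad(\Phi\in\mathcal E,\ k=3,5). \label{Qzero}
\end{equation}
If $F$ is integrable at $0$ and decays exponentially, \eqref{asym} holds for $k=1,3,5$ with remainder $O(z^{-3})$.

We start by giving each field the reference form factor
\begin{equation}
F_a^{\rm ref}(u)=-E_1(u+m_a^2)+(\alpha_a+\beta_au)e^{-u}. \label{ref}
\end{equation}
It is ghost-free, since $E_1(x)+\ln x$ is entire, and it is finite. The last term contributes $\alpha_a+\beta_a$ to $Q_1$ and $\alpha_a+2\beta_a$ to $Q_2$, so we can choose $\alpha_a,\beta_a$ to make $Q_1=Q_2=0$. Since $Q_n[\vartheta F]=-nQ_n[F]$, equation \eqref{asym} gives $\vartheta^j\Phi_J^{\rm ref}=O(z^{-3})$ for all $j$. Now put
\begin{equation}
\delta\Phi_J=\sigma_J\frac{K_J-B_J}z-\Phi_J^{\rm ref},
\end{equation}
with $K_J$ from section~\ref{sec:dress}. Both terms satisfy \eqref{cut}, so $\delta\Phi_J$ is entire. As $K_J-B_J$ is rapidly decreasing, $\delta\Phi_J\in\mathcal E$.

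Add $\delta F_-$ to $F^{\rm ref}$ for one scalar with $\xi=0$, and $\delta F_+$ for one scalar with $\xi=1/2$. For these fields $p_0=\frac14(v^5\mp6v^3+9v)$ respectively. The equations to be solved are therefore
\begin{align}
c_2\,T_5(\delta F_++\delta F_-)&=\delta\Phi_2,\\
\frac{c_0}4\Big[(T_5+9T_1)(\delta F_++\delta F_-)+6T_3(\delta F_+-\delta F_-)\Big]&=\delta\Phi_0.
\end{align}
The first determines the sum. By \eqref{mono}, $(T_5+9T_1)(\delta F_++\delta F_-)$ then lies in $\mathcal E$. So the second determines the difference as $T_3^{-1}$ of an element of $\mathcal E$. Hence $\delta F_\pm$ are real entire, obey \eqref{fin}, and have $Q_1=Q_2=0$ by \eqref{Qzero}. The vacuum energy and $\kappa$ vanish, and \eqref{K} reproduces the functions $K_J$. We have proved the following.

\begin{theorem}\label{main}
Let $G>0$ and $B_2,B_0$ be as in \eqref{action}. Take finitely many scalars with arbitrary $m_a\ge0$ and $\xi_a$, including one with $\xi=0$ and one with $\xi=1/2$. There are ghost-free form factors $f_a=1+O(u^{-5/2})$ such that:
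\begin{enumerate}
\item the matter loop converges absolutely in the ultraviolet, on every closed manifold and at every order in the graviton field around flat space;
\item the induced vacuum energy and the induced Einstein term are zero;
\item the dressed graviton propagator has the form \eqref{KL} in both channels, so it has no pole on the physical sheet other than the massless graviton;
\item $K_J-B_J$ is rapidly decreasing at large Euclidean momentum.
\end{enumerate}
\end{theorem}

For $N$ copies of the matter content, $G$ is replaced by $NG$ in $c_J$ and $\kappa$. The same form factors then work for all $N$ at fixed $NG$, and \eqref{KL} is the full propagator at leading order in $1/N$.

\subsection{How much nonlocality is needed}

Write $\mathsf M(r,F)=\max_{|z|=r}|F|$, and let $\mathsf m(r,F)$ be the mean of $\ln^+|F|$ on $|z|=r$. For entire $F$ one has $\ln\mathsf M(r,F)\le3\,\mathsf m(2r,F)$. Let $\Phi_2^{\rm loc}$ be $\Phi_2$ evaluated with $F_a=\ln(u+m_a^2)$. Uniformly in $|\arg z|<\pi$ as $|z|\to\infty$,
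\begin{equation}
\Phi_2^{\rm loc}=c\ln z+O(1),\qquad c=c_2\sum_ap_{2,a}(1)>0, \label{loc}
\end{equation}
because $\int_0^1p'(v)\ln\big(m^2/z+(1-v^2)/4\big)dv$ stays bounded.

\paragraph{Local matter.} After renormalization $K_2=e^{b}+g$, where $b=b_2$ and $g$ is $z\Phi_2^{\rm loc}$ plus a polynomial. Here $b$ may be any entire function. By \eqref{loc}, for large $|z|$ the function $g$ has no zeros and $\ln|g|=O(\ln|z|)$.

Suppose $K_2$ has finitely many zeros. Then $w=-e^b/g$ omits the values $0$ and $1$ in a region $|z|>r_0$, $|\arg z|<\pi$. The variable $\zeta=\sqrt z-r_0/\sqrt z$ maps this region conformally onto $\re\zeta>0$. Schottky's theorem states that an analytic function on the unit disc omitting $0$ and $1$ obeys $\ln^+|w(x)|\le C/(1-|x|)$, with $C$ depending on $w(0)$~\cite{Hayman}. Applied to $w$ and $1/w$ in the half plane, it gives $\big|\ln|w|\big|\le C(1+|\zeta|^2)/\re\zeta$. Thus for $z=re^{i\varphi}$ with $r$ large,
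\begin{equation}
|\re b(z)|\le\frac{C\sqrt r}{\cos(\varphi/2)}.
\end{equation}
The gradient estimate for harmonic functions, on the disc of radius $\frac r4\cos(\varphi/2)$ about $z$, gives $|b'(z)|\le Cr^{-1/2}\cos^{-2}(\varphi/2)$. So the mean of $\ln|b'|$ on $|z|=r$ tends to $-\infty$. By Jensen's formula this forces $b'\equiv0$.

\paragraph{Einstein gravity with finite ghost-free matter.} Let $B_2=1$, and let a bare cosmological constant cancel the vacuum energy. Assume that $K_2$ has a nonzero limit as $z\to+\infty$, so that the propagator behaves as $1/z$. For minimally coupled scalars, the case of~\cite{Hirayama}, this is automatic: \eqref{K} and \eqref{asym} give the limit $1$.

Write $\Phi_2=\Phi_2^{\rm loc}+E$, where $E=c_2\sum_aT[p_{2,a}]H_a$ is entire. On the positive axis $\Phi_2\to0$, so $E=-c\ln z+O(1)$ there. Hence $E$ is not a polynomial.

Suppose again that $K_2$ has finitely many zeros. For $s>s_2$ its boundary values are continuous, with $\im K_2(-s+i0)=-\pi s\,\omega_2(s)<0$. So $\theta(s)=-\pi^{-1}\arg K_2(-s+i0)$ is continuous and lies in $(0,1)$. Form the Omn\`es function~\cite{ND}
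\begin{equation}
X(z)=\exp\int_{s_2}^\infty\theta(s)\Big(\frac1{s+z}-\frac1{s+1}\Big)ds.
\end{equation}
It maps the upper half plane into the lower one, so $|X|^{\pm1}\le C(1+|z|^2)/|\im z|$ and $\mathsf m(r,X^{\pm1})=O(\ln r)$. Also $|\ln X|\le\ln z$ for $z\ge1$.

The phase of $K_2/X$ tends to zero on the cut. By reflection, $K_2/X$ continues across the cut without zeros. Near $-s_2$ it is $O(1/|\im z|)$, so it has at most a pole there. Therefore
\begin{equation}
K_2=q\,X\,e^{\mathcal L},
\end{equation}
with $q$ rational and $\mathcal L$ real entire, and $\mathcal L=O(\ln z)$ on the positive axis. If $\mathcal L$ were constant, then $\mathsf m(r,E)=O(\ln r)$ and $E$ would be a polynomial. So $\mathcal L$ is not constant.

Now $\mathcal L(\zeta^2)/(\zeta+i)$ is bounded for real $\zeta$. If $\liminf r^{-1/2}\ln\mathsf M(r,\mathcal L)$ were zero, the Phragm\'en--Lindel\"of theorem would bound it in the whole upper half plane, and $\mathcal L$ would be constant. Hence $\mathsf M(r,\mathcal L)\ge e^{\delta\sqrt r}$ for some $\delta>0$ and all large $r$. The Schwarz formula, which expresses $\mathcal L$ through its real part, gives $\mathsf M(r/2,\mathcal L)\le6\,\mathsf m(r,e^{\mathcal L})+O(1)$. On the other hand
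\begin{equation}
\mathsf m(r,e^{\mathcal L})\le\mathsf m(r,E)+O(\ln r)\le\ln^+\max_a\mathsf M(r/4,H_a)+O(\ln r).
\end{equation}
Together these give $\ln\ln\max_a\mathsf M(r,H_a)\ge\delta'\sqrt r$ for some $\delta'>0$ and all large $r$.

\paragraph{This rate is attained.} For $b_J=0$, make a different choice in section~\ref{sec:dress}:
\begin{equation}
Y(z)=\int_{-1}^1\psi(t)\cos(t\sqrt z)\,dt,\qquad\Theta=-5zY,
\end{equation}
where $\psi\ge0$ is smooth, even, supported in $[-1,1]$ and of integral one. This $Y$ is entire and rapidly decreasing, with $Y(-s)\ge1$. From $\cosh(t\sqrt{s+1})\le e\cosh(t\sqrt s)$ we get $\eta(-s)\le4Y(-s)$, so \eqref{Theta} holds. The construction used no other property of $Y$ and $\Theta$ beyond $\Theta/Y$ having polynomially bounded derivatives.

Now \eqref{ybound} and \eqref{L} give $\mathsf M(r,L_J)\le e^{C\sqrt r}$, and $|W_J|\le1+|z|/|\im z|$. Hence $\mathsf m(r,\delta\Phi_J)\le e^{C\sqrt r}$, and the same bound with a larger $C$ holds for $\ln\mathsf M(r,\delta\Phi_J)$. By \eqref{mono} and Cauchy's estimates, $\mathsf M(r,T_k^{-1}\Phi)\le C\,\mathsf M(8r,\Phi)$. So $\ln\mathsf M(r,H_a)\le e^{C\sqrt r}$ for large $r$. We collect these results.

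\begin{theorem}\label{nogo}
(a) With at least one local matter field and no nonlocal ones, $K_2$ has infinitely many zeros on the physical sheet for every nonconstant entire $b_2$ and every choice of local counterterms.

(b) In Einstein gravity with finite ghost-free matter and $K_2(+\infty)\ne0$, the function $K_2$ has infinitely many zeros on the physical sheet unless
\[
\max_a\mathsf M(r,H_a)\ge\exp\exp(\delta\sqrt r)
\]
for some $\delta>0$ and all large $r$. In particular it has infinitely many if all $H_a$ are of finite order.

(c) In Einstein gravity, the form factors of Theorem~\ref{main} can be chosen with $\mathsf M(r,H_a)\le\exp\exp(C\sqrt r)$ for large $r$. The bound in (b) is thus sharp up to the constant.
\end{theorem}

\section{Nonlocal fermion and gauge fields}

It was suggested in~\cite{Hirayama} that fermion propagators should also tend to a constant, and that gauge symmetries should be broken at high momentum. For free Dirac and Maxwell fields neither is necessary. Below, $f$ and $H$ are related by \eqref{gf}, and $F=\ln f$.

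For a Dirac field we take the kinetic operator $(\gamma^i\nabla_i+m)e^{H(D)/2}$, where $D=\Box+R/4$. For $m=0$ it anticommutes with $\gamma_5$. A pair of eigenvalues $\pm i\ell$ of $\gamma^i\nabla_i$ contributes $f(\ell^2)$ to the determinant, so $\Gamma=-\frac12\Tr F(D)$. Inserting $\mathrm{tr}\,1=4$, $U=R/4$ and $\mathrm{tr}\,\Omega_{ij}\Omega^{ij}=-\frac12R_{ijkl}^2$ in \eqref{heat} gives, in the normalization of \eqref{K},
\begin{equation}
p_2=10v^3-4v^5,\qquad p_0=v^3-v^5.
\end{equation}

For a Maxwell field $\mathcal A$ we set $m=0$ and take the gauge invariant action
\begin{equation}
\tfrac12\big(d\mathcal A,\,e^{H(\Delta_2)}d\mathcal A\big)+\tfrac12\big(\chi,\,e^{-H(\Delta_0)}\chi\big).
\end{equation}
Here $\Delta_n$ is the Hodge Laplacian on $n$-forms. The auxiliary scalar $\chi$ has the entire propagator $e^H$, so it adds no particle. Coexact one-forms have the kinetic operator $f(\Delta_1)$. The gauge volume gives $(\det\Delta_0)^{1/2}$, which combines mode by mode with the determinant of $\chi$ into $(\det f(\Delta_0))^{1/2}$. Apart from zero modes,
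\begin{equation}
\Gamma=\tfrac12\Tr F(\Delta_1)-\Tr F(\Delta_0).
\end{equation}
For $\Delta_1$ we have $\mathrm{tr}\,1=4$, $U^i{}_j=R^i{}_j$ and $\mathrm{tr}\,\Omega_{ij}\Omega^{ij}=-R_{ijkl}^2$. This gives
\begin{equation}
p_2=30v-20v^3+2v^5,\qquad p_0=\tfrac12v(v^2-1)(v^2+3).
\end{equation}
As a check, $p_2(1)=1,6,12$ for the scalar, Dirac and Maxwell fields, which are the known ratios of their Weyl squared divergences. Also $p_0(1)=0$ for the three conformal cases.

For both new fields, \eqref{fin} makes the traces converge absolutely. Their contributions to the vacuum energy and to $\kappa$ are proportional to $Q_2[F]$ and $Q_1[F]$, and vanish for the form factor \eqref{ref}. The Maxwell field enters $\omega_J$ only through $p_J(1)$. So $\omega_J$ is still bounded and nonnegative, with the threshold behaviour stated after \eqref{cut}, and $\omega_2>0$ above threshold. Section 2 used nothing else about these fields. Therefore \emph{Theorems~\ref{main} and~\ref{nogo} remain true when any finite number of such Dirac and Maxwell fields is added.} In Theorem~\ref{main} they keep the explicit form factor \eqref{ref}, and the same two scalars remove the poles produced by all the fields.

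\section{Conclusion}

A matter propagator that approaches a constant fast enough makes the matter loop finite. In Einstein gravity, however, every ghost-free choice with $H_a$ of finite order and a $1/z$ graviton propagator leaves infinitely many graviton poles. We have shown that the divergences and the poles can be removed together, for Einstein gravity and for the standard nonlocal gravities, with no induced vacuum energy or Newton constant. Changing only the ghost-free gravitational form factor cannot do this. In Einstein gravity the price is a doubly exponential growth of $H_a$ in the complex plane, and the rate $\exp\exp(C\sqrt r)$ is optimal up to $C$.

The result has limits. Two of the form factors come from a fixed point theorem and depend on $G$ and on the masses, so the vanishing vacuum energy is a tuning and not a solution of the cosmological constant problem. Ghost freedom refers to poles around flat space, and we have not studied causality. Matter self interactions and graviton loops were not included. Whether the construction can be repeated at higher orders in $1/N$ is open.

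\end{document}
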